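\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Moments of Moments and the Intermediate Moments of\\ Character Sums and Theta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the order of magnitude of the $2k$-th moment of character sums to a prime modulus, unconditionally, for every real $1\le k\le 2$ and every length of summation. We do the same for Dirichlet theta functions. For $1<k<2$ the order was previously known only when the sum or its dual is short. The proof compares these moments with the supercritical moments of moments of a random Euler product.
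\end{abstract}

\section{Introduction}

A sum of $x$ consecutive values of a Dirichlet character has mean square about $x$, but its higher moments carry powers of a logarithm. These powers come from rare characters whose $L$-function has one high and narrow peak on the critical line. The same mechanism governs the supercritical \emph{moments of moments} of characteristic polynomials of random matrices. We use it here to find the size of all moments of character sums between the second and the fourth. The final section describes what follows for the phase diagram of the moments and for the frequency of large values.

\subsection{Context}

Let $r$ be an odd prime. For characters $\chi$ modulo $r$ write
\[
S(\chi;x):=\sum_{n\le x}\chi(n),\qquad \E_\chi:=\frac1{r-1}\sum_{\chi\ne\chi_0},\qquad
\theta(\chi):=\sum_{n\ge1}n^a\chi(n)e^{-\pi n^2/r},
\]
where $a\in\{0,1\}$ is given by $\chi(-1)=(-1)^a$. The usual model for $\chi$ is the Steinhaus function $f$. This is the completely multiplicative function whose values at the primes are independent and uniform on the unit circle. The even moments of its partial sums were evaluated in \cite{HNR,HL}, and Harper treated real exponents.

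\begin{theorem}[\cite{HarperII}]
For fixed real $k\ge1$ and large $x$, $\ \E\big|\sum_{n\le x}f(n)\big|^{2k}\asymp x^k(\log x)^{(k-1)^2}$.
\end{theorem}

The same order is expected for $\E_\chi|S(\chi;x)|^{2k}$, with $x$ replaced inside the logarithm by the dual length $r/x$ when $x>\sqrt r$. Theta functions correspond to the self-dual length $x=\sqrt r$. For them the exponent $(k-1)^2$ was conjectured in \cite{HNR} and by Munsch. Louboutin and Munsch \cite{LM} evaluated the moments with $k=1,2$, and Munsch and Shparlinski \cite{MS} proved lower bounds for integer $k$.

For $k>2$, Szab\'o \cite{Szabo1} proved the expected upper bounds for character sums and theta functions under the Generalised Riemann Hypothesis (GRH). For $k\ge2$ he proved unconditional lower bounds \cite{Szabo2}; see also \cite{DWZZ}. For $k\le1$, sharp upper and lower bounds are due to Harper \cite{HarperTyp,HarperLow}.

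The range $1<k<2$ presents two difficulties. The moment has no finite expansion to which orthogonality applies. Moreover, taking absolute values in Perron's formula loses a power of the logarithm, so sharp bounds for shifted moments of $L$-functions do not suffice. The closest earlier work is the recent preprint \cite{Short}, which obtains the expected order in this range when $x$ or $r/x$ is sufficiently small relative to $r$. We remove the restriction on the length.

One ingredient of our proof parallels the treatment of moments of moments by Fahs \cite{Fahs} for unitary matrices, and by Claeys, Forkel and Keating \cite{CFK} for orthogonal and symplectic matrices. They give up the leading coefficient of a joint moment in exchange for an estimate that stays uniform as the singularities merge, and then integrate over the singularities. For a unitary matrix of size $n$, the $k$-th moment of the normalised mean square of the characteristic polynomial comes out as $n^{(k-1)^2}$, the main contribution being from a single merged cluster. We show that the moments of character sums are comparable to a quantity of this kind.

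\subsection{Statement of Results}

Since $S(\chi;x)$ has period $r$ and $|S(\chi;r-1-n)|=|S(\chi;n)|$ for $\chi\neq\chi_0$, it is enough to consider $x\le r/2$.

\begin{theorem}\label{thm:main}
Let $1\le k\le2$ be fixed. Uniformly for odd primes $r$ and $1\le x\le r/2$,
\[
\E_\chi|S(\chi;x)|^{2k}\asymp x^k(\log 2N)^{(k-1)^2},\qquad N:=\min\{x,\,r/x\}.
\]
\end{theorem}

\begin{theorem}\label{thm:theta}
Let $1<k\le2$ and $a\in\{0,1\}$ be fixed. For all large primes $r$,
\[
\frac1{r-1}\sum_{\substack{\chi\ne\chi_0\\ \chi(-1)=(-1)^a}}|\theta(\chi)|^{2k}\asymp r^{k(a+1/2)}(\log r)^{(k-1)^2}.
\]
\end{theorem}

The same proof removes GRH from Szab\'o's upper bound in a range of lengths.

\begin{theorem}\label{thm:high}
Let $k>2$ and $\varepsilon>0$ be fixed. If $1\le x\le r/2$ and $N\le r^{1/\lceil k\rceil-\varepsilon}$, then
$\E_\chi|S(\chi;x)|^{2k}\ll x^k(\log 2N)^{(k-1)^2}$.
\end{theorem}

\begin{remark}
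All three theorems are unconditional. They concern orders of magnitude, with constants depending on $k$. We do not obtain leading coefficients.
\end{remark}

\subsection{Proof Strategy and Outline}\label{sec:strategy}

Let $F_z(s):=\prod_{p\le z}(1-f(p)p^{-s})^{-1}$, and put
\[
Z(z,\sigma):=\frac1{\log z}\int_0^1|F_z(\sigma+it)|^2\dd t,\qquad
V(z,\sigma):=\frac1{\log z}\int_{\mathbb R}\frac{|F_z(\sigma+it)|^2}{1+t^2}\dd t .
\]
The first ingredient is an estimate for moments of moments. In substance it is due to Harper \cite{HarperII}. We include a short proof by merging singularities.

\begin{lemma}\label{lem:mom}
Let $k>1$, $z\ge e^4$ and $\frac12-\frac1{\log z}\le\sigma\le\frac12$. Then $\E Z(z,\sigma)^k\asymp_k(\log z)^{(k-1)^2}$.
\end{lemma}

From now on fix $k>1$ and an integer $m\ge k$. Implied constants may depend on both. For large $y$ put
\[
\ell:=\log y,\qquad y_i:=y^{2^{-i}},\qquad \sigma_i:=\tfrac12-1/\log y_i\qquad(0\le i\le I),
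\]
where $I$ is the largest index with $y_I\ge 8me^4$. Our proxy for $|S(\chi;x)|^2/x$ is
\[
V:=1+V(y,\tfrac12)+\sum_{i=0}^I2^{-i}V(y_i,\sigma_i).
\]
The law of $F_z$ is invariant under vertical translations. Lemma \ref{lem:mom} and Minkowski's inequality therefore give
\begin{equation}\label{eq:EV}
\E V^k\asymp \E Z(y,\tfrac12)^k\asymp\ell^{(k-1)^2}.
\end{equation}

We regard $V$ as a function on the torus $\T_y$ of all vectors $(f(p))_{p\le y}$. If $y<r$, every character also defines a point of $\T_y$. Let $\partial_p$ denote differentiation with respect to $\arg f(p)$. Call a smooth positive function $W$ on $\T_y$ \emph{$B$-regular} if
\[
|\partial_p\log W|\le B/\sqrt p\qquad\text{for all }p\le y.
\]
Each Euler product occurring in $V$ satisfies
\[
|\partial_p\log|F_z(\sigma+it)|^2|\le \frac{2p^{-\sigma}}{1-p^{-\sigma}}\le \frac{35}{\sqrt p}\qquad(p\le z).
\]
Regularity is preserved by sums and integrals with positive weights. So $V$ is $35$-regular, and $V^s$ is $35|s|$-regular.

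For a positive rational $\xi=a/b$ in lowest terms, let $H(\xi):=ab$ and $f(\xi):=f(a)\overline{f(b)}$. Let $\cP(y,A)$ be the span of those $f(\xi)$ for which $H(\xi)\le A$ and $H(\xi)$ has no prime factor above $y$. The second ingredient turns twisted integer moments into real moments. It uses no property of $V$ other than regularity.

\begin{lemma}\label{lem:transfer}
Given $B\ge1$ and $\gamma>0$, there is $D\ge1$ such that for every $y\ge2$ there is a linear map $Q:L^2(\T_y)\to\cP(y,y^D)$, which fixes constants and preserves real functions, with the following properties.
\begin{enumerate}[(i)]
\item If $W$ and $g$ are $B$-regular, then $\E W|Qg-g|^2\le\gamma^2\,\E Wg^2$.
\item Let $\mu$ be a finite measure on a space equipped with a measurable map to $\T_y$, and let $Y\ge0$ be a bounded measurable function on that space. Let $j>0$ and let $V^j$ be $B$-regular. Suppose that
\[
\int|R|^2\dd\mu\le\E|R|^2,\qquad\int Y^j|R|^2\dd\mu\le C\,\E V^j|R|^2\qquad\text{for all }R\in\cP(y,y^D).
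\]
Then $\int Y^s|Qg|^2\dd\mu\le4C^{s/j}\,\E V^s|g|^2$ for all $0\le s\le j$ and $g\in L^2(\T_y)$.
\end{enumerate}
\end{lemma}

Interpolation between twisted moments is the idea behind the upper bounds of Heap, Radziwi\l\l{} and Soundararajan \cite{HRS} for the zeta function. Our lower bounds follow the dual principle of \cite{HS}. Those papers approximate powers of a single Euler product by truncated exponential series. Powers of the integral $V$ do not factor over the primes, and Lemma \ref{lem:transfer} takes the place of that construction.

To verify the hypothesis in (ii), we first work in the random model. Given $T\ge2$, call a smooth function $w$ on $(0,\infty)$ \emph{admissible} if
\[
w(u)\ll_j(1+u/T)^{-j}\quad(j\ge0),\qquad
\widetilde w(s):=\int_0^\infty w(u)u^{s-1}\dd u\ll\frac1{|s|(1+|s|/T)}\quad(\tfrac14\le\Re s\le\tfrac12).
\]
Call it \emph{non-degenerate} if also $|\widetilde w(\frac12+it)|\gg1$ for $0\le t\le1$. The sum of length $N$ and weight $w$ is
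\[
U(f):=N^{-1/2}\sum_{n\ge1}f(n)w(n/N),
\]
and $U(\chi)$ is defined in the same way. We write $U_z$ for the part of $U$ in which $n$ has no prime factor above $z$, and $\E_z$ for expectation conditional on $(f(p))_{p\le z}$.

\begin{lemma}\label{lem:model}
Let $N=y^K$ with $1\le K\le K'$, and let $N$ be large in terms of $K'$. Let $w$ be admissible with $T\le(\log N)^{m^2}$. For integers $1\le j\le m$ and $R\in\cP(y,N^{1/2})$:
\begin{enumerate}[(i)]
\item $\E|U_y|^{2j}|R|^2\ll e^{-2jK}\,\E V^j|R|^2$;
\item $\E|U|^{2j}|R|^2\ll_{K'}\E V^j|R|^2$;
\item $\E_y|U|^2=|U_y|^2+X$, where $0\le X\ll V$. If $w$ is non-degenerate and $K$ exceeds an absolute constant, then $X\ge cZ(y,\frac12)-O(e^{-K}V)$ with $c>0$.
\end{enumerate}
The constants in (i) and (iii) do not depend on $K$ or $K'$.
\end{lemma}

We shall use the following weights. Fix a smooth probability density $\psi$ supported in $[1,2]$, and for $T>4$ let
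\[
w_T(u):=\int\mathbf 1_{(\tau,1-\tau]}(u)\,T\psi(T\tau)\dd\tau,\qquad
\widehat w_T(u):=\int w_T(v)e^{-2\pi iuv}\dd v .
\]
Then $w_T$ is supported in $[1/T,1]$. For $j\ge1$ we have $w_T^{(j)}\ll_jT^j$ and $\|w_T^{(j)}\|_1\ll_jT^{j-1}$. Integration by parts shows that $w_T$ is admissible, with the bound for $\widetilde w_T$ valid up to $\Re s=\frac34$. It also gives $\widehat w_T(u)\ll_j(1+|u|/T)^{-j}$. Furthermore $\widetilde w_T(\frac12+it)=(\frac12+it)^{-1}+O(T^{-1/2})$, and
\[
\int_0^\infty\widehat w_T(\pm u)u^{s-1}\dd u=(2\pi)^{-s}\Gamma(s)e^{\mp i\pi s/2}\,\widetilde w_T(1-s)\qquad(0<\Re s<1).
\]
By Stirling's formula the weights $\widehat w_T(\pm u)$ are admissible. For large $T$, both $w_T(u)$ and $\widehat w_T(u)+\widehat w_T(-u)$ are non-degenerate.

Let $U^0$ be the sum of length $x$ and weight $w_T$. Let $U^\pm$ be the sums of length $r/x$ and weights $\widehat w_T(\pm u)$. Poisson summation gives
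\begin{equation}\label{eq:dual}
|U^0(\chi)|=|U^+(\bar\chi)+\chi(-1)U^-(\bar\chi)|\qquad(\chi\ne\chi_0).
\end{equation}
When $x$ is close to $\sqrt r$, the twisted fourth moment has off-diagonal main terms. The last ingredient shows that they are dominated by the dual sums in the random model.

\begin{lemma}\label{lem:fourth}
Let $\delta:=1/1000$, $r^{1/2-\delta}\le x\le r^{1/2+\delta}$, $4<T\le(\log r)^4$ and $y<r$. For $R\in\cP(y,r^\delta)$,
\[
\E_\chi|U^0|^4|R|^2\le\E\Big[\big(|U^0|^2+|U^+|^2+|U^-|^2\big)|U^0R|^2\Big]+O(\E|R|^2).
\]
\end{lemma}

We deduce the theorems from these four lemmas in Sections \ref{sec:upper} and \ref{sec:lower}. The lemmas are proven in Sections \ref{sec:transfer}--\ref{sec:fourth}.

\section{Proof of the upper bounds}\label{sec:upper}

Orthogonality gives
\begin{equation}\label{eq:second}
\E_\chi|S(\chi;x)|^2=\lfloor x\rfloor-\lfloor x\rfloor^2/(r-1)\asymp x\qquad(1\le x\le r/2),
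\end{equation}
which settles $k=1$. Now let $k>1$ and $m=\lceil k\rceil$. We may assume $0<\varepsilon\le\delta$. The upper bounds in Theorems \ref{thm:main} and \ref{thm:high} are covered by the two cases
\[
\text{(A)}\quad N\le r^{1/m-\varepsilon},\qquad\qquad\text{(B)}\quad m=2\ \text{ and }\ N>r^{1/2-\delta}.
\]
In this section norms are taken with respect to $\E_\chi$.

\medskip\noindent\textbf{Smoothing.} Let $|a_n|\le1$ and $\mathcal N\subset[1,M]$. Orthogonality and the inequality $d_m(nn')\le d_m(n)d_m(n')$ for the $m$-fold divisor function give
\begin{equation}\label{eq:mv}
\Big\|\sum_{n\in\mathcal N}a_n\chi(n)\Big\|_{2m}^{2m}\le\Big(1+\frac{M^m}r\Big)\Big(\sum_{n\in\mathcal N}d_m(n)\Big)^m .
\end{equation}
Let $\mathcal I$ be an interval of length at most $h$, where $1\le h\le r/2$. The finite Fourier expansion of $\chi$ gives
\[
\Big|\sum_{n\in\mathcal I}\chi(n)\Big|=r^{-1/2}\Big|\sum_{0<|n|<r/2}c_n\bar\chi(n)\Big|,\qquad c_n\ll\min\{h,\,r/|n|\},
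\]
with $c_n$ independent of $\chi$. Applying \eqref{eq:mv} to dyadic ranges of $|n|$, we find
\begin{equation}\label{eq:polya}
\Big\|\sum_{n\in\mathcal I}\chi(n)\Big\|_{2m}\ll h^{1/2}\big(\log(r/h)\big)^{m/2}+r^{1/2-1/(2m)}(\log r)^m .
\end{equation}
If $N$ is bounded, the required bound is trivial for $x=N$, and follows from \eqref{eq:polya} with $h=x$ for $x=r/N$. So let $N$ be large, and put $T:=(\log N)^{m^2}$. We claim that
\begin{equation}\label{eq:smooth}
\big\|x^{-1/2}S(\chi;x)-U^0(\chi)\big\|_{2m}\ll1 .
\end{equation}
Indeed, $S(\chi;x)-\sqrt x\,U^0(\chi)$ is an average of sums of $\chi$ over pairs of intervals $\mathcal I\subset(0,x]$ of length at most $h=2x/T$. Each such sum has norm $O(\sqrt x)$, for the following reasons.
\begin{itemize}
\item In case (A) with $x=N$, use \eqref{eq:mv} and $\sum_{n\in\mathcal I}d_m(n)\ll h^{1/2}\big(x(\log x)^{m^2}\big)^{1/2}\ll x$.
\item In case (A) with $x=r/N$, use \eqref{eq:polya}.
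\item In case (B), use the theorem of Ayyad, Cochrane and Zheng \cite{ACZ}, that $\E_\chi|\sum_{n\in\mathcal I}\chi(n)|^4\ll h^2(\log r)^2$ for every interval $\mathcal I$ of length at most $h$, where $1\le h<r$.
\end{itemize}

Take $D$ and $Q$ from Lemma \ref{lem:transfer} with $B=35m$ and $\gamma=1$, and define $y$ by $y^D=N^{\varepsilon/2}$. Let $R\in\cP(y,y^D)$. Since $y^{2D}<r$, orthogonality gives $\E_\chi|R|^2\le\E|R|^2$.

\medskip\noindent\textbf{Case (A).} By \eqref{eq:dual} it suffices to bound a sum $U$ of length $N$ with admissible weight. Truncating $U$ at $n\le N^{1+\varepsilon}$ changes it by $O(1)$, uniformly in $f$ and $\chi$. Call the truncated sum $U^\flat$. Add the principal character to $\E_\chi|U^\flat|^{2m}|R|^2$ and expand. The congruences that arise are between positive integers at most $N^{m(1+\varepsilon)+\varepsilon}<r$, so they are equalities. Hence $\E_\chi|U^\flat|^{2m}|R|^2\le\E|U^\flat|^{2m}|R|^2$. By Lemma \ref{lem:model}(ii) and $V\ge1$,
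\begin{equation}\label{eq:twisted}
\E_\chi|U|^{2m}|R|^2\ll\E V^m|R|^2 .
\end{equation}

\noindent\textbf{Case (B).} Both $x$ and $r/x$ lie in $[N,N^2]$. So Lemma \ref{lem:model}(ii) applies to $U^0$, $U^+$ and $U^-$, with the same $y$ and $V$. Together with Lemma \ref{lem:fourth} and the Cauchy--Schwarz inequality, this gives \eqref{eq:twisted} for $U=U^0$.

\medskip
In both cases apply Lemma \ref{lem:transfer}(ii) with $Y=|U(\chi)|^2$, $j=m$, $s=k$ and $g=1$. By \eqref{eq:EV},
\[
\E_\chi|U|^{2k}\ll\E V^k\ll(\log N)^{(k-1)^2}.
\]
With \eqref{eq:smooth}, this proves Theorem \ref{thm:high} and the upper bound in Theorem \ref{thm:main}.

For $1<k\le2$ we now know that $\|S(\chi;x)\|_{2k}\ll\sqrt x\,(\log r)^{(k-1)^2/(2k)}$ for every $x>0$. Partial summation gives
\[
\theta(\chi)=-r^{a/2}\int_0^\infty S(\chi;u\sqrt r)\,\big(u^ae^{-\pi u^2}\big)'\dd u .
\]
Minkowski's inequality then yields the upper bound in Theorem \ref{thm:theta}.

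\section{Proof of the lower bounds}\label{sec:lower}

Here $1<k\le2$ and $m=2$.

\begin{lemma}\label{lem:lower}
Let $N\le\sqrt r$ be large. Let $U$ have length $N$ and a non-degenerate weight with $T\le(\log N)^4$. Let $\mu$ give mass $2/(r-1)$ to each non-principal character of a fixed parity. Then $\int|U|^{2k}\dd\mu\gg(\log N)^{(k-1)^2}$.
\end{lemma}

\begin{proof}
Take $D$ and $Q$ from Lemma \ref{lem:transfer} with $B=70$ and a small $\gamma$. Let $y=N^{1/K}$, with $K\ge8D$ a large constant. We shall choose $\gamma$ first and $K$ second.

Truncating $U$ at $n\le N^{5/4}$ changes $|U|^2$ by $O(1/N)$. The average of $\chi(n)\bar\chi(n')$ over all characters of one parity is $\mathbf 1_{n=n'}$ when $1\le n,n'<r/2$. Hence, by Lemma \ref{lem:model}(ii), every $R\in\cP(y,y^D)$ satisfies
\begin{equation}\label{eq:lowhyp}
\int|R|^2\dd\mu\le\E|R|^2,\qquad\int|U|^2|R|^2\dd\mu\ll_K\E V|R|^2 .
\end{equation}
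The same orthogonality shows that, as $N\to\infty$,
\begin{equation}\label{eq:linear}
\int|U|^2R\dd\mu=\E|U|^2R+o\big((\E|R|^2)^{1/2}\big).
\end{equation}
Here the principal character has been removed using $|U(\chi_0)|^2\ll NT^2$ and $|R(\chi_0)|\le N^{1/8}(\E|R|^2)^{1/2}$.

Put $g:=V^{k-1}$, $R:=Qg$ and $\Lambda:=\E V^k=\E V^{2-k}g^2\ge1$. By Lemma \ref{lem:transfer}(i) with $W=1$, we have $\E R^2\ll\E g^2\le\Lambda$. Lemma \ref{lem:model}(iii) gives
\[
\E|U|^2R=\E Xg+\E X(R-g)+\E|U_y|^2R .
\]
We estimate the three terms with constants independent of $\gamma$ and $K$.

Since $V\ge Z(y,\frac12)/2$, Lemma \ref{lem:model}(iii) and \eqref{eq:EV} give
\[
\E Xg\ge\big(c_1-O(e^{-K})\big)\Lambda
\]
for some $c_1>0$. Next, by $X\ll V$ and Lemma \ref{lem:transfer}(i),
\[
|\E X(R-g)|\ll\Lambda^{1/2}\big(\E V^{2-k}|R-g|^2\big)^{1/2}\le\gamma\Lambda .
\]
For the third term, Lemma \ref{lem:model}(i) allows us to apply Lemma \ref{lem:transfer}(ii) to Haar measure, with $Y=|U_y|^2$, $j=2$ and $C\ll e^{-4K}$. We apply it to the function $1$ with $s=k$, and to $g$ with $s=2-k$. This gives
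\[
\big|\E|U_y|^2R\big|\le\big(\E|U_y|^{2k}\big)^{1/2}\big(\E|U_y|^{4-2k}R^2\big)^{1/2}\ll e^{-2K}\Lambda .
\]

Now fix $\gamma$ small and then $K$ large. For large $N$, \eqref{eq:linear} shows that
\[
\tfrac12c_1\Lambda\le\int|U|^2R\dd\mu\le\Big(\int|U|^{2k}\dd\mu\Big)^{1/2}\Big(\int|U|^{4-2k}R^2\dd\mu\Big)^{1/2}.
\]
The last integral is $O(\Lambda)$, by \eqref{eq:lowhyp} and Lemma \ref{lem:transfer}(ii) with $j=1$ and $s=2-k$. So $\int|U|^{2k}\dd\mu\gg\Lambda$, and \eqref{eq:EV} completes the proof.
\end{proof}

The weight $u^ae^{-\pi u^2}$ has Mellin transform $\frac12\pi^{-(s+a)/2}\Gamma(\frac{s+a}2)$, so it is non-degenerate. Lemma \ref{lem:lower} with $N=\sqrt r$ therefore gives the lower bound in Theorem \ref{thm:theta}.

In Theorem \ref{thm:main}, bounded $N$ is covered by \eqref{eq:second} and H\"older's inequality. Let $N$ be large. If $x\le\sqrt r$, apply Lemma \ref{lem:lower} to $U^0$. If $x>\sqrt r$, apply it to $U^++U^-$ and the even characters, and use \eqref{eq:dual}. In either case $\E_\chi|U^0|^{2k}\gg(\log N)^{(k-1)^2}$. This tends to infinity with $N$, so the lower bound follows from \eqref{eq:smooth}.

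\section{Proof of Lemma \ref{lem:transfer}}\label{sec:transfer}

We use the following facts about a torus $(\mathbb R/2\pi\mathbb Z)^n$ with Haar probability measure and Laplacian $\Delta$. They are due to Weissler \cite{Weissler} for $n=1$, and they extend to all $n$ by tensorisation.

\begin{theorem}[\cite{Weissler}]\label{thm:weissler}
The logarithmic Sobolev inequality $\operatorname{Ent}(g^2)\le2\E|\nabla g|^2$ holds. If $1<a\le b<\infty$ and $e^{-2t}\le(a-1)/(b-1)$, then the heat operator $e^{t\Delta}$ is a contraction from $L^a$ to $L^b$. So is the Poisson operator, which multiplies the Fourier mode $(\nu_1,\dots,\nu_n)$ by $e^{-t\sum|\nu_i|}$.
\end{theorem}

By Herbst's argument \cite[Chapter 5]{Ledoux}, the first assertion implies
\begin{equation}\label{eq:herbst}
\E e^{\lambda(\varphi-\E\varphi)}\le e^{\kappa\lambda^2/2}\qquad\text{if }|\nabla\varphi|^2\le\kappa\text{ and }\lambda\in\mathbb R .
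\end{equation}

\noindent\textbf{Construction of $Q$.} As in \cite{Harper13,RS}, we split the primes into blocks and allow higher degrees for smaller primes. Let $P_i$ be the set of primes in $(y^{2^{-i-1}},y^{2^{-i}}]$, for $i\ge0$. Let $\nabla_i$ and $\Delta_i$ be the gradient and the Laplacian in the corresponding variables. By Mertens' theorem $\sum_{p\in P_i}1/p\ll1$. So there is $\kappa=\kappa(B)$ such that $|\nabla_i\log W|^2\le\kappa$ for all $i$ and all $B$-regular $W$.

Let $\eta\in(0,1)$ be small in terms of $B$ and $\gamma$, and put $\eta_i:=\eta2^{-i/4}$. Let $\Pi_i$ be the spectral projection of $-\Delta_i$ onto $[0,\eta_i^{-3}]$. Define
\[
Q_i:=e^{\eta_i\Delta_i}\Pi_i,\qquad Q:=\prod_iQ_i .
\]
Only finitely many factors differ from the identity. Clearly $Q$ fixes constants and preserves real functions. A monomial $\prod_pf(p)^{\nu_p}$ in its range has $\sum_{p\in P_i}\nu_p^2\le\eta_i^{-3}$ for each $i$. Hence
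\[
\sum_p|\nu_p|\log p\le\sum_i\eta_i^{-3}2^{-i}\log y\le7\eta^{-3}\log y,
\]
and we may take $D=7\eta^{-3}$.

\medskip\noindent\textbf{Weighted bounds.} Let $W=e^{2\varphi}$ be $B$-regular, and write $\|g\|_W^2:=\E W|g|^2$. For $u=e^{t\Delta_i}g$, integration by parts gives
\[
\frac{\mathrm d}{\mathrm dt}\|u\|_W^2\le-2\|\nabla_iu\|_W^2+4\sqrt\kappa\,\|u\|_W\|\nabla_iu\|_W\le2\kappa\|u\|_W^2 .
\]
This is the argument of Gaffney and Davies \cite{Davies}. It shows that
\begin{equation}\label{eq:heat}
\|e^{t\Delta_i}g\|_W\le e^{\kappa t}\|g\|_W .
\end{equation}

Next we claim that
\begin{equation}\label{eq:tail}
\|e^{\eta_i\Delta_i}(1-\Pi_i)g\|_W\le\eta_i\|g\|_W .
\end{equation}
It suffices to prove this with the variables outside $P_i$ held fixed. We may then assume that $\varphi$ has mean zero. Put
\[
t=\eta_i/3,\qquad a=1+e^{2t},\qquad a'=1+e^{-2t},\qquad \frac1b=\frac12-\frac1a=\frac1{a'}-\frac12 ,
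\]
so that $b\le9/\eta_i$. The operator in \eqref{eq:tail} is the composition of $e^{t\Delta_i}:L^{a'}\to L^2$, of $e^{t\Delta_i}(1-\Pi_i):L^2\to L^2$, and of $e^{t\Delta_i}:L^2\to L^a$. The outer two are contractions by Theorem \ref{thm:weissler}. The middle one has norm at most $\exp(-t\eta_i^{-3})$. Using H\"older's inequality twice and then \eqref{eq:herbst}, we bound the left side of \eqref{eq:tail} by
\[
\|e^\varphi\|_b\,\|e^{-\varphi}\|_b\,e^{-t\eta_i^{-3}}\|g\|_W\le\exp\Big(\frac{9\kappa}{\eta_i}-\frac1{3\eta_i^2}\Big)\|g\|_W .
\]
This proves \eqref{eq:tail} when $\eta$ is small.

By \eqref{eq:heat} and \eqref{eq:tail}, $Q_i$ has norm at most $e^{(\kappa+1)\eta_i}$ with respect to $\|\cdot\|_W$. Since $\sum_i\eta_i\le7\eta$, every product of distinct $Q_i$ has norm at most $2$. In particular
\begin{equation}\label{eq:Q}
\|Qg\|_W\le2\|g\|_W\qquad\text{for every $B$-regular }W .
\end{equation}

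\noindent\textbf{Proof of (i).} Let $u=e^{t\Delta_i}g$ and $v=u-g$. Integrating by parts again,
\[
\frac{\mathrm d}{\mathrm dt}\|v\|_W^2\le-2\|\nabla_iu\|_W^2+\big(2\|\nabla_ig\|_W+4\sqrt\kappa\,\|v\|_W\big)\|\nabla_iu\|_W\le\|\nabla_ig\|_W^2+4\kappa\|v\|_W^2 .
\]
As $|\nabla_ig|^2\le\kappa g^2$, Gronwall's inequality gives $\|v\|_W^2\le\kappa te^{4\kappa t}\|g\|_W^2$. With \eqref{eq:tail}, this shows that $\|(Q_i-1)g\|_W\ll_\kappa\sqrt{\eta_i}\,\|g\|_W$. The identity $Q-1=\sum_iQ_0\cdots Q_{i-1}(Q_i-1)$ now yields $\|Qg-g\|_W\ll_\kappa\sqrt\eta\,\|g\|_W$. This is (i) when $\eta$ is small.

\medskip\noindent\textbf{Proof of (ii).} This is interpolation with change of measure \cite{SW}. The case $s=0$ follows from \eqref{eq:Q} with $W=1$. For $s>0$ consider
\[
\Psi(z):=Y^{z/2}\,Q\big(V^{(s-z)/2}g\big)\in L^2(\mu),\qquad0\le\Re z\le j,
\]
with $Y^{z/2}:=0$ where $Y=0$. This function is bounded and holomorphic in the strip. Use the two hypotheses, and then \eqref{eq:Q} with $W=1$ and $W=V^j$ respectively. They give
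\[
\|\Psi(z)\|^2\le4\,\E V^s|g|^2\quad(\Re z=0),\qquad\|\Psi(z)\|^2\le4C\,\E V^s|g|^2\quad(\Re z=j).
\]
The three lines theorem at $z=s$ gives (ii). \qed

\section{Proof of Lemma \ref{lem:mom} and Lemma \ref{lem:model}}

\noindent\textbf{Proof of Lemma \ref{lem:mom}.} In this proof write $\ell=\log z$, and $F_u(t)$ for $F_u(\sigma+it)$. For fixed $a,b\ge0$ and $p\le z$, Taylor expansion gives
\[
\E\,|1-f(p)p^{-\sigma-it}|^{-2a}|1-f(p)p^{-\sigma-it'}|^{-2b}=\exp\Big(\frac{a^2+b^2+2ab\cos((t-t')\log p)}{p^{2\sigma}}+O(p^{-3/2})\Big).
\]
Sum over $p$ by the prime number theorem, as in \cite[Euler Product Result 1]{HarperII}. Uniformly for $\sqrt e\le u\le v\le z$ and $|t-t'|\le1$, we get
\begin{equation}\label{eq:twopoint}
\E\Big|\frac{F_v(t)}{F_u(t)}\Big|^{2a}\Big|\frac{F_v(t')}{F_u(t')}\Big|^{2b}\asymp\Big(\frac{\log v}{\log u}\Big)^{a^2+b^2}\Big(1+\frac{\min\{\log v,|t-t'|^{-1}\}}{\log u}\Big)^{2ab}.
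\end{equation}
This plays the part of the uniform determinant asymptotics used in \cite{Fahs,CFK}. Note that $F_{\sqrt e}=1$. We must show that $M:=\int_0^1|F_z(t)|^2\dd t$ satisfies $\E M^k\asymp\ell^{k^2-k+1}$.

For the lower bound we keep only merged clusters. Let $J$ be an interval of length $1/\ell$. By Jensen's inequality and the same Taylor expansion,
\[
\E\Big(\ell\int_J|F_z|^2\Big)^k\ge\E\exp\Big(2k\ell\int_J\log|F_z|\Big)\asymp\exp\Big(k^2\sum_{p\le z}p^{-2\sigma}\Big|\ell\int_Jp^{-it}\dd t\Big|^2\Big)\asymp\ell^{k^2}.
\]
Since $M^k\ge\sum_J(\int_J|F_z|^2)^k$ for $\lfloor\ell\rfloor$ disjoint intervals $J\subset[0,1]$, the lower bound follows.

For the upper bound write $\E M^k=\int_0^1\E\big[|F_z(t)|^2M^{k-1}\big]\dd t$. If $k\ge2$, Minkowski's inequality and \eqref{eq:twopoint} bound the integrand by
\[
\Big(\int_0^1\big(\E|F_z(t)|^2|F_z(t')|^{2k-2}\big)^{\frac1{k-1}}\dd t'\Big)^{k-1}\ll\ell^{k^2}\Big(\int_0^1\frac{\dd t'}{(1+\ell|t-t'|)^2}\Big)^{k-1}\ll\ell^{k^2-k+1}.
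\]
If $1<k<2$, split $[0,1]$ into the shells $J_0=\{|t'-t|\le1/\ell\}$ and $J_i=\{2^{i-1}/\ell<|t'-t|\le2^i/\ell\}$, $i\ge1$. For a non-empty shell put $\rho=2^i/\ell\le2$, $u=e^{1/\rho}$ and $G=F_z/F_u$. By \eqref{eq:twopoint}, $\E|G(t)|^2\asymp2^i$, and $\E|G(t)G(t')|^2\ll4^i$ for $t'\in J_i$. Condition on the primes up to $u$, and apply Jensen's inequality under the probability measure with density proportional to $|G(t)|^2$. Then use H\"older's inequality for $F_u$. This gives
\begin{align*}
\E|F_z(t)|^2\Big(\int_{J_i}|F_z|^2\Big)^{k-1}&\ll2^{ik}\,\E|F_u(t)|^2\Big(\int_{J_i}|F_u|^2\Big)^{k-1}\\
&\ll2^{ik}\rho^{k-1-k^2}=\ell^{k^2-k+1}2^{-i(k-1)^2}.
\end{align*}
The power $k-1$ is subadditive, so summing over $i$ completes the proof. \qed

\medskip\noindent\textbf{Proof of Lemma \ref{lem:model}.} We follow Harper's method \cite{HarperII} of conditioning, hypercontractivity and Parseval's identity, while keeping track of the twist $R$. Put $L=\log N=K\ell$. We need three preliminary estimates.

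First, write $\Omega(\xi)=\sum_p|\nu_p|$ for $\xi=\prod_pp^{\nu_p}$. The Poisson case of Theorem \ref{thm:weissler} gives
\begin{equation}\label{eq:hyper}
\Big(\E\Big|\sum_\xi c_\xi f(\xi)\Big|^b\Big)^{2/b}\le\sum_\xi(b-1)^{\Omega(\xi)}|c_\xi|^2\qquad(b\ge2).
\end{equation}

Second, call an integer \emph{$z$-rough} if it has no prime factor up to $z$. By standard sieve bounds \cite[Chapter 2]{HR}, an interval of length $h\ge\sqrt z$ contains $O(h/\log z)$ such integers. It contains $\gg h/\log z$ of them if $h\ge z^{u_0}$, where $u_0$ is an absolute constant. For an interval $J$ of length $z^{-1/2}$ and $G\in H^1(\mathbb R)$ we have
\begin{equation}\label{eq:sobolev}
\int_J\Big(\frac{|G|^2}2-\frac{|G'|^2}z\Big)\le\frac{|G(v)|^2}{\sqrt z}\le2\int_J\Big(|G|^2+\frac{|G'|^2}z\Big)\qquad(v\in J).
\end{equation}
Cut the range of $\log d$ into such intervals. For every real $v$ we obtain
\begin{equation}\label{eq:sample}
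\sum_{\substack{d>1\\ d\ z\text{-rough}}}\frac{|G(v-\log d)|^2}d\ll\frac1{\log z}\int_{\mathbb R}\Big(|G|^2+\frac{|G'|^2}z\Big).
\end{equation}

Third, let
\[
G_{z,\sigma}(v):=e^{-\sigma v}\sum_{n:\ p\mid n\Rightarrow p\le z}f(n)w(ne^{-v})\qquad(\tfrac14\le\sigma\le\tfrac12).
\]
Then $\int G_{z,\sigma}(v)e^{-itv}\dd v=F_z(\sigma+it)\widetilde w(\sigma+it)$. Parseval's identity and admissibility give
\begin{equation}\label{eq:parseval}
\int_{\mathbb R}\big(|G_{z,\sigma}|^2+T^{-2}|G_{z,\sigma}'|^2\big)\ll V(z,\sigma)\log z .
\end{equation}

\noindent\emph{Proof of (i).} For $1\le i\le I$ put $K_i=2^iK=L/\log y_i$ and $G=G_{y_i,\sigma_i}$. Then
\[
Y_i:=U_{y_{i-1}}-U_{y_i}=e^{-K_i}\sum_{d>1}f(d)d^{-\sigma_i}G(L-\log d),
\]
where $d$ is composed of primes in $(y_i,y_i^2]$. For such $d$ we have $d^{-2\sigma_i}\le e^{4\Omega(d)}/d$. So \eqref{eq:hyper} gives, with $C=4me^4$,
\[
\big(\E_{y_i}|Y_i|^{4j}\big)^{1/(2j)}\le e^{-2K_i}\sum_{d>1}\frac{C^{\Omega(d)}}d|G(L-\log d)|^2 .
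\]
Write $d=pd'$ and apply \eqref{eq:sample} to the sum over $p$. Since $y_i\ge2C$, the remaining sum $\sum_{d'}C^{\Omega(d')}/d'$ is bounded. By \eqref{eq:parseval},
\[
\big(\E_{y_i}|Y_i|^{4j}\big)^{1/(2j)}\ll e^{-2K_i}(1+T^2/y_i)\,V(y_i,\sigma_i).
\]
The polynomial $R$ has degree at most $K_i/2$ in the variables $f(p)^{\pm1}$ with $p>y_i$. Thus \eqref{eq:hyper} also gives $(\E_{y_i}|R|^4)^{1/2}\le3^{K_i/2}\,\E_{y_i}|R|^2$. Combine these two bounds by the conditional Cauchy--Schwarz inequality. The factor $V(y_i,\sigma_i)$ depends only on the primes up to $y_i$, and it is at most $2^iV$. Hence
\[
\E|Y_i|^{2j}|R|^2\ll e^{-2jK_i}\,3^{K_i/2}\big(2^i(1+T^2/y_i)\big)^j\,\E V^j|R|^2\ll e^{-jK_i}\,\E V^j|R|^2 .
\]
In the last step we used $2^i(1+T^2/y_i)\ll e^{K_i/3}$. This holds because either $y_i\ge T^2$ or $K_i\gg L/\log L$.

Since $y_I$ is bounded, Mellin inversion on $\Re s=\frac14$ gives $U_{y_I}\ll N^{-1/4}\log T\ll e^{-K}$. Now (i) follows from $U_y=U_{y_I}+\sum_iY_i$ and Minkowski's inequality for the measure with density $|R|^2$.

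\medskip\noindent\emph{Proof of (ii) and (iii).} Let $G=G_{y,1/2}$. Then
\[
U-U_y=\sum_{\substack{d>1\\ d\ y\text{-rough}}}\frac{f(d)}{\sqrt d}\,G(L-\log d),\qquad
X=\sum_{\substack{d>1\\ d\ y\text{-rough}}}\frac{|G(L-\log d)|^2}d .
\]
As $y\ge T^2$, \eqref{eq:sample} and \eqref{eq:parseval} give $X\ll V$. The terms of $U-U_y$ with $d>N^2$ contribute $O(1)$, by the decay of $w$. The other terms have $\Omega(d)\le2K'$. So \eqref{eq:hyper} gives $\E_y|U-U_y|^{2j}\ll_{K'}V^j$. Since $R$ depends only on the primes up to $y$, this and (i) prove (ii).

For the lower bound on $X$, keep only $d\ge\sqrt N$. If $K\ge2u_0+1$, the lower bound sieve and \eqref{eq:sobolev} give
\[
X\ge\frac{c_0}{\ell}\Big(\frac12\int_{\mathbb R}|G|^2-\frac12\int_{L/2}^\infty|G|^2-\frac1y\int_{\mathbb R}|G'|^2\Big)
\]
with an absolute $c_0>0$. By non-degeneracy, the first integral is $\gg\ell Z(y,\frac12)$. The second is at most $e^{-K}\int|G_{y,\sigma_0}|^2\ll e^{-K}\ell V$. The last term is $\ll\ell VT^2/y\ll e^{-K}\ell V$. This proves (iii). \qed

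\section{Proof of Lemma \ref{lem:fourth}}\label{sec:fourth}

We treat the fourth moment as a second moment twisted by the long polynomial $U^0R$, in the spirit of \cite{BCR,BPRZ}. The off-diagonal terms are evaluated by the following result, which sharpens work of Duke, Friedlander and Iwaniec \cite{DFI}.

\begin{theorem}[Bettin and Chandee {\cite[Corollary 1]{BC}}]\label{thm:BC}
Let $\Delta$ be a non-zero integer. For $i=1,2$ let $w_i$ be smooth and supported in $[M_i/2,M_i]$, with $w_i^{(j)}\ll_j(\eta/M_i)^j$ for all $j\ge0$, where $\eta>1$. Let the sequences $\alpha$ and $\beta$ be supported in $[H_1/2,H_1]$ and $[H_2/2,H_2]$. Put $\varrho=\frac{M_1H_1}{M_2H_2}+\frac{M_2H_2}{M_1H_1}$. Then, for every $\epsilon>0$,
\begin{multline*}
\sum_{n_1h_1-n_2h_2=\Delta}w_1(n_1)w_2(n_2)\alpha_{h_1}\beta_{h_2}
=\sum_{(h_1,h_2)\mid\Delta}\frac{(h_1,h_2)}{h_1h_2}\alpha_{h_1}\beta_{h_2}\int_{\mathbb R}w_1\Big(\frac{v+\Delta}{h_1}\Big)w_2\Big(\frac v{h_2}\Big)\dd v\\
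+O\Big((\eta\varrho)^{3/2}\|\alpha\|_2\|\beta\|_2(H_1H_2)^{7/20}(H_1+H_2)^{1/4+\epsilon}(M_1M_2)^\epsilon\Big).
\end{multline*}
\end{theorem}

Write $w=w_T$, $A=r^\delta$ and $R=\sum\rho(a/b)f(a/b)$. There are at most $A^2$ terms, so $(\sum|\rho|)^2\le A^2\,\E|R|^2$. By orthogonality,
\begin{equation}\label{eq:expand}
\E_\chi|U^0|^4|R|^2=\frac1{x^2}\sum_{a/b,\ a'/b'}\rho(a/b)\overline{\rho(a'/b')}\sum_{n,n'}w\Big(\frac nx\Big)w\Big(\frac{n'}x\Big)\Phi(nab',n'a'b),
\end{equation}
where
\[
\Phi(h_1,h_2)=\sum_{j\in\mathbb Z}\ \sum_{n_1h_1-n_2h_2=jr}w\Big(\frac{n_1}x\Big)w\Big(\frac{n_2}x\Big)-\frac1{r-1}\Big(\sum_nw\Big(\frac nx\Big)\Big)^2 .
\]
The subtracted term equals $x^2\widehat w(0)^2/r+O(x/r)$. The error here contributes $O(A^2xr^{-1}\E|R|^2)$ to \eqref{eq:expand}, which is acceptable.

\medskip\noindent\textbf{The error terms.} Only $|j|\le x^2A^2/r\le r^{4\delta}$ can occur. Fix $a/b$, $a'/b'$ and such a $j\ne0$. Split $n_1,n_2$ smoothly, and $h_1,h_2$ sharply, into dyadic ranges. Apply Theorem \ref{thm:BC} with $\Delta=jr$. We have
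\[
\eta\ll T,\qquad\varrho\ll T^2A^2,\qquad H_1,H_2\ll xA^2,\qquad\|\alpha\|_2\|\beta\|_2\le x .
\]
So the error is at most $x^{39/20}A^5r^{o(1)}$. The total contribution of these errors to \eqref{eq:expand} is at most
\[
x^{-1/20}r^{11\delta+o(1)}\,\E|R|^2\ll\E|R|^2 .
\]

\noindent\textbf{The main terms.} Write $h_1/h_2=\xi=l_1/l_2$ in lowest terms, and put
\[
J(u):=\frac1{l_1l_2}\int_{\mathbb R}w\Big(\frac{v+u}{l_1x}\Big)w\Big(\frac v{l_2x}\Big)\dd v,\qquad\text{so that}\qquad
\widehat J(t)=x^2\,\widehat w(l_1xt)\,\overline{\widehat w(l_2xt)} .
\]
Since $r\nmid h_1h_2$, the condition $(h_1,h_2)\mid jr$ means that $j=(h_1,h_2)j'$ for an integer $j'$. The corresponding main term is $J(j'r)$, and it vanishes for $|j|>x^2A^2/r$. Poisson summation gives
\[
\sum_{j'\ne0}J(j'r)=\frac1r\sum_{g\in\mathbb Z}\widehat J(g/r)-J(0).
\]
The term $g=0$ cancels $x^2\widehat w(0)^2/r$. Including the diagonal $j=0$, we may therefore replace $\Phi(h_1,h_2)$ in \eqref{eq:expand} by
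\begin{equation}\label{eq:three}
\sum_{g\ge1}w\Big(\frac{gl_1}x\Big)w\Big(\frac{gl_2}x\Big)+\frac{x^2}r\sum_{g\ne0}\widehat w\Big(\frac{gl_1x}r\Big)\overline{\widehat w\Big(\frac{gl_2x}r\Big)}-J(0).
\end{equation}
Since $\widehat w(-u)=\overline{\widehat w(u)}$, the first two sums together equal
\[
x\,\E\Big[\big(|U^0|^2+|U^+|^2+|U^-|^2\big)f(\xi)\Big].
\]
Inserted in \eqref{eq:expand}, they give exactly the main term in the lemma.

It remains to show that the last term of \eqref{eq:three} can be discarded. A change of variables gives
\[
J(0)=x\,H(\xi)^{-1/2}\phi(\xi),\qquad\phi(\xi):=\int_0^\infty w(u\xi^{1/2})\,w(u\xi^{-1/2})\dd u .
\]
Both $H^{-1/2}$ and $\phi$ are positive definite on the multiplicative group of positive rationals. Indeed, $H(\xi)^{-1/2}=\prod_pp^{-|\nu_p|/2}$ is a product of Fourier coefficients of Poisson kernels, and
\[
\phi(\xi/\xi')=\int_0^\infty\sqrt\xi\,w(\xi u)\,\sqrt{\xi'}\,w(\xi'u)\dd u .
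\]
By Schur's product theorem, $H^{-1/2}\phi$ is positive definite. In \eqref{eq:expand} we have $h_1/h_2=(na/b)/(n'a'/b')$. So the total contribution of $-J(0)$ is non-positive, and the lemma follows. \qed

\section{Implications}

\subsection{The phases of the moments}

For $0\le k\le1$, Harper proved that $\E_\chi|S(\chi;x)|^{2k}$ has order
\[
\bigg(\frac x{1+(1-k)\sqrt{\log\log 10N}}\bigg)^k .
\]
The upper bound is in \cite{HarperTyp}. The lower bound is in \cite{HarperLow} for $x\le r^{0.499}$, where its extension to all $x\le0.99r$ in a companion paper is announced. Theorem \ref{thm:main} describes the other side of the transition at $k=1$. Together these results give the order of every moment up to the fourth without any hypothesis. For $k>2$ the results of \cite{Szabo1,Szabo2,DWZZ} apply, and the upper bound for general lengths still depends on GRH.

\subsection{Large values}

Knowing the moments for a continuous range of exponents determines the frequency of large values.

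\begin{corollary}
Fix $0<\lambda<1$, and let $1\le x\le r/2$. As $N=\min\{x,r/x\}\to\infty$, the proportion of non-principal characters with $|S(\chi;x)|\ge\sqrt x\,(\log N)^\lambda$ is
\[
(\log N)^{-\lambda(\lambda+2)+o(1)} .
\]
The same holds with $N=\sqrt r$ for the proportion of characters of either parity with $|\theta(\chi)|\ge r^{a/2+1/4}(\log r)^\lambda$.
\end{corollary}

\begin{proof}
Put $Y=|S(\chi;x)|/\sqrt x$ and $L=\log N$. The upper bound is Markov's inequality applied to Theorem \ref{thm:main} with $k=1+\lambda$.

For the lower bound, let $\eta>0$ be small, $\nu=\lambda+\eta$ and $k=1+\nu$. Then $\E_\chi Y^{2k}\asymp L^{\nu^2}$. Apply Theorem \ref{thm:main} with the exponents $k\pm\eta$. It shows that the characters with $Y>L^{\nu+\eta}$, and those with $Y<L^{\nu-\eta}$, contribute only $O(L^{\nu^2-\eta^2})$ to this moment. Hence the proportion with $L^\lambda\le Y\le L^{\nu+\eta}$ is $\gg L^{\nu^2-2k(\nu+\eta)}$. Now let $\eta\to0$. For theta functions, use Theorem \ref{thm:theta} in the same way.
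\end{proof}

\end{document}
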